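\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\law}{\overset{\mathcal L}{\longrightarrow}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{\bf Randomized Urn Models through a single Linear Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the limit theorems of Laruelle and Pag\`es
for randomized urn models, including their main result on the multi-arm clinical trial of Bai,
Hu and Shen. The centered state of the urn is written as one sum with the deterministic weights
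$(n/k)^K$. The $a.s.$ convergence and the three rates of convergence are all read off this sum.
The proof needs no $ODE$ method, no estimate on products of matrices, and no Central Limit
Theorem ($CLT$) for stochastic algorithms or for martingales.
\end{abstract}

\noindent{\em AMS classification:} 60F05, 62L20; secondary: 60F15, 62L05.

\section{Introduction}

Our purpose is to prove by elementary means the limit theorems for randomized urns that
Laruelle and Pag\`es~\cite{LP} derived from Stochastic Approximation ($SA$) theory. Their main
result, Theorem~3.1, describes the joint fluctuations of the urn composition, the allocations
and the successes in the clinical trial of Bai, Hu and Shen~\cite{BHS}. It comes with a strong
law and a rate theorem for general urns, Theorems~2.1 and~2.2. We prove all three under the
original hypotheses, and we keep their numbers.

An urn contains balls of $d\ge2$ types, one for each treatment. Its composition $Y_n\in\R_+^d$
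and the allocation vector $N_n$ are adapted to a filtration $(\F_n)$ and evolve by
\begin{equation}\label{dyn}
Y_{n+1}=Y_n+D_{n+1}X_{n+1},\qquad N_{n+1}=N_n+X_{n+1},\qquad
\E[X_{n+1}\,|\,\F_n]=Z_n:=\frac{Y_n}{w(Y_n)}.
\end{equation}
Here $w(y)=\sum_iy^i$, the draw $X_n$ takes values in the canonical basis
$\{e^1,\dots,e^d\}$, and the {\em addition rule} $D_n$ is an $\F_n$-measurable $d\times d$
matrix. The {\em generating matrices} $H_n=\E[D_n\,|\,\F_{n-1}]$ may be random, but they
converge to a deterministic limit $H$.

For i.i.d.\ addition rules, limit theorems follow from an embedding into a branching
process~\cite{AK,Jan}. Bai and Hu~\cite{BH1,BH2} allowed $H_n$ to vary, under summability
conditions on $H_n-H$. Zhang, Hu and Cheung~\cite{ZHC} treated rules that depend on running
estimators. In the $\sqrt n$ regime they obtained the asymptotic normality of $Y_n$ and of
$N_n$ for the design of~\cite{BHS}, using the law of the iterated logarithm and estimates on
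matrix products. The survey~\cite{Z06} has a short argument for i.i.d.\ rules in that regime,
which quotes a strong approximation theorem for vector martingales.

In~\cite{LP}, convergence comes from the $ODE$ method and the rates come from a $CLT$ for $SA$
quoted from~\cite{Duf}. Zhang~\cite{Z16} proved such a $CLT$ in all three regimes, assuming
$a.s.$ convergence. His proof bounds products of random matrices, passes to deterministic
products, analyses these in Jordan form, and applies the $CLT$ for martingale arrays. His
results also cover unbalanced urns and nontrivial leading Jordan blocks, which are outside the
scope of~\cite{LP} and of this paper. For more general strong laws see~\cite{GM,Z22}.

Two observations let us do without these tools. For a general algorithm
$\theta_n\to\theta^*$, the linearization error is quadratic in the unknown
$\theta_n-\theta^*$, so convergence and a preliminary rate must be obtained by other means. For
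an urn, {\em one of the two factors is a martingale divided by $n$}, which is small from the
outset. Next, the one-step matrix $I+K/n$ of the linearized recursion can be replaced at no
cost by $(1+1/n)^K$, and these matrices telescope. The outcome is the identity
\[
n(\theta_n-\theta^*)=\sum_{k=1}^n\Big(\frac nk\Big)^K(\Delta M_k+r_k),
\]
with martingale increments $\Delta M_k$ and small remainders $r_k$. One summation by parts then
gives the $a.s.$ statements. Since the weights are deterministic, one expansion of the
characteristic function gives both Gaussian limits.

The ingredients have precedents; the contribution here is to show that they suffice. The state
vectors are those of~\cite{LP}. The product form of the error appears in~\cite{Z06}, and the
expansion of $H_n$ in the estimation error in~\cite{ZHC}. Representations of $SA$ procedures as
weighted sums of their noise go back to Kersting~\cite{Ker} and Ruppert~\cite{Rup}. The
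characteristic function argument is the classical one for martingales; see~\cite{Sac,Fab} for
$SA$ and~\cite{BD} for urns.

\medskip
Section~\ref{s2} deals with general urns and Section~\ref{s3} with clinical trials. In both, the
work consists in checking one linearization condition. The Appendix derives the limit theorems
from that condition, with complete proofs.

\medskip
\noindent{\sc Notations.} Vectors are columns, $(y,\nu)$ is the vector obtained by stacking $y$
and $\nu$, and $\one=(1,\dots,1)$. We write $\|\cdot\|$ for the Euclidean and operator norms,
$A^\top$ for the transpose of $A$, $A^{\cdot j}$ for its $j$th column and $\Sp(A)$ for its
spectrum. We set $\Delta x_n=x_n-x_{n-1}$, $\wt Y_n=Y_n/n$, $\wt N_n=N_n/n$ and
\[
t^K=e^{(\log t)K},\qquad \ell_n=\frac{\log n}{\sqrt n}.
\]
For random sequences, $O$ and $o$ hold $a.s.$, with constants that may be random. The letter
$C$ denotes a deterministic constant.

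\section{Convergence and rates for general urns}\label{s2}

We work under the assumptions of~\cite{LP}, with the balance normalized to $1$.

\medskip
\noindent{\bf (A1)} $Y_0\in\R_+^d\setminus\{0\}$, the entries of $D_n$ are non-negative, and
$\one^\top H_n=\one^\top$.

\smallskip
\noindent{\bf (A2)} Given $\F_{n-1}$, $D_n$ and $X_n$ are independent, and
$\sup_{n,j}\E[\|D_n^{\cdot j}\|^2\,|\,\F_{n-1}]<\infty$ $a.s.$

\smallskip
\noindent{\bf (A3)} $H_n\to H$ $a.s.$, where $H$ is deterministic and irreducible.

\medskip
\noindent{\sc Urns with removal.} This section also covers the following variant. In
{\bf (A1)}, replace the non-negativity of $D_n$ by the conditions $w(D_n^{\cdot j})\ge0$,
$c_iY_0^i\in\N$ and $\delta_{ij}+c_iD_n^{ij}\in\N$, for some constants $c_i>0$. In {\bf (A3)},
replace irreducibility by the requirement that $1$ be a simple eigenvalue of maximal modulus.
The integer $c_iY_n^i$ can then decrease only by one, and only when type $i$ is drawn, hence
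present. Moreover $w(Y_n)$ is non-decreasing.

\medskip
In both settings, therefore, $Y_n\in\R_+^d\setminus\{0\}$, the eigenvalue $1$ of $H$ is simple,
and
\[
\lambda_{\max}:=\max\{\Re e\,\lambda:\ \lambda\in\Sp(H)\setminus\{1\}\}<1
\]
(in the first setting, by the Perron--Frobenius Theorem). Define $v^*$ by $Hv^*=v^*$ and
$w(v^*)=1$. Put $V=\diag(v^*)$ and $P=I-v^*\one^\top$.

\subsection{The dynamics as a linear recursion}

Let $\Theta_n=(Y_n,N_n)$, $\theta_n=\Theta_n/n$ and $\theta^*=(v^*,v^*)$. By {\bf (A2)}, the
conditional second moments of $\Delta\Theta_n$ are $a.s.$ bounded, and
$\E[\Delta\Theta_{n+1}\,|\,\F_n]=(H_{n+1}Z_n,Z_n)$.

Since $w(H_{n+1}Z_n)=1$, the sequence $w(Y_n)-n$ has martingale increments. The strong
law~\eqref{slln} gives $w(\wt Y_n)=1+O(\ell_n)$. In particular $\theta_n$ is $a.s.$ bounded, and
\begin{equation}\label{Z}
Z_n-v^*=\frac{P(\wt Y_n-v^*)}{w(\wt Y_n)}=P(\wt Y_n-v^*)+O\big(\ell_n\|\wt Y_n-v^*\|\big).
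\end{equation}
Consequently, with $K=\begin{pmatrix}HP&0\\P&0\end{pmatrix}$,
\begin{equation}\label{drift}
\E[\Delta\Theta_{n+1}\,|\,\F_n]=\theta^*+K(\theta_n-\theta^*)
+O\big(\|H_{n+1}-H\|+\ell_n\|\theta_n-\theta^*\|\big).
\end{equation}

\begin{lem}\label{spec}
Let $A$ be a block triangular matrix with one diagonal block equal to $HP$ and $j\ge1$ other
diagonal blocks, all zero. Then $\Sp(A)=\{0\}\cup(\Sp(H)\setminus\{1\})$. If $H$ is
$\R$-diagonalizable, the nonzero eigenvalues of $A$ are real and semisimple.
\end{lem}

\noindent{\bf Proof.} The matrix $HP$ vanishes at $v^*$ and agrees with $H$ on the invariant
complement $\ker w$. This gives the spectrum. If $H$ is $\R$-diagonalizable, so is $HP$, whose
minimal polynomial $\mu$ then has simple real roots. By triangularity, the polynomial
$z^j\mu(z)$ annihilates $A$.\hfill$\Box$

\medskip
Thus Condition {\bf (L)} of the Appendix holds with $\varepsilon_n=\|H_n-H\|$ and
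$\lambda=\max(\lambda_{\max},0)$.

\subsection{Almost sure convergence}

\begin{theo}\label{T1}
Under {\bf (A1)}--{\bf (A3)}, $a.s.$, $w(Y_n)/n\to1$ and each of $\wt Y_n$, $Z_n$, $\wt N_n$
converges to $v^*$.
\end{theo}

\noindent{\bf Proof.} We have seen that $w(\wt Y_n)\to1$, and Theorem~\ref{TA1} gives
$\theta_n\to\theta^*$.\hfill$\Box$

\subsection{The three rates of convergence}

The rates require two more assumptions.

\medskip
\noindent{\bf (A4)} For some $\delta>0$ and some deterministic matrices $C^j$, $a.s.$, for
every $j$,
\[
\sup_n\E\big[\|D_n^{\cdot j}\|^{2+\delta}\,|\,\F_{n-1}\big]\le C
\quad\text{and}\quad
\E\big[D_n^{\cdot j}(D_n^{\cdot j})^\top\,|\,\F_{n-1}\big]\to C^j.
\]

\noindent{\bf (A5)} $nv_n\,\E\|H_n-H\|^2\to0$, where, with $\lambda=\lambda_{\max}$ and some
$\eta>0$,
\begin{equation}\label{vn}
v_n=1\ \text{ if }\lambda<\tfrac12,\qquad v_n=\log n\ \text{ if }\lambda=\tfrac12,\qquad
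v_n=n^{1-2\lambda+\eta}\ \text{ if }\lambda>\tfrac12.
\end{equation}

\begin{theo}\label{T2}
Assume {\bf (A1)}--{\bf (A5)}. If $\lambda_{\max}\ge\frac12$, assume also that $H$ is
$\R$-diagonalizable. Set
\[
\Gamma=\begin{pmatrix}\sum_jv^{*j}C^j&HV\\VH^\top&V\end{pmatrix}-\theta^*\theta^{*\top},
\qquad G(u)=e^{u(K-I/2)}\,\Gamma\,e^{u(K-I/2)^\top}.
\]
$(a)$ If $\lambda_{\max}<\frac12$, then $\sqrt n\,(\theta_n-\theta^*)\law\mathcal N(0,\Sigma)$
with $\Sigma=\int_0^\infty G(u)\,du$.

\smallskip
\noindent$(b)$ If $\lambda_{\max}=\frac12$, then
$\sqrt{n/\log n}\,(\theta_n-\theta^*)\law\mathcal N(0,\Sigma)$ with
$\Sigma=\lim_{T\to\infty}\frac1T\int_0^TG(u)\,du$.

\smallskip
\noindent$(c)$ If $\lambda_{\max}>\frac12$, then $n^{1-\lambda_{\max}}(\theta_n-\theta^*)$ has
$a.s.$ a finite limit.
\end{theo}

\noindent{\bf Remarks.} $\bullet$ The matrix $I-K$ is the Jacobian $Dh(\theta^*)$ of~\cite{LP}.
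There, the transpose is printed on the first exponential in Theorems~2.2 and~3.1$(b)$, and on
the second in Theorem~3.1$(a)$. For column vectors the latter is the correct order.

\noindent$\bullet$ The positive definiteness of the $C^j$, assumed in~\cite{LP}, is not needed.

\medskip
\noindent{\bf Proof.} On $\{X_n=e^j\}$ we have $\Delta\Theta_n=(D_n^{\cdot j},e^j)$. By
conditional independence,
\begin{equation}\label{second}
\E[\Delta\Theta_n\Delta\Theta_n^\top\,|\,\F_{n-1}]
=\sum_jZ_{n-1}^j\,\E\big[(D_n^{\cdot j},e^j)(D_n^{\cdot j},e^j)^\top\,|\,\F_{n-1}\big].
\end{equation}
By Theorem~\ref{T1} and {\bf (A4)}, this tends $a.s.$ to $\Gamma+\theta^*\theta^{*\top}$, while
the conditional mean of $\Delta\Theta_n$ tends to $\theta^*$. So its conditional covariance
tends to $\Gamma$. Its conditional moments of order $2+\delta$ are bounded by {\bf (A4)}. In view
of Lemma~\ref{spec}, Theorem~\ref{TA2} applies.\hfill$\Box$

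\section{Application to multi-arm clinical trials}\label{s3}

Let $T_n^j\in\{0,1\}$ indicate whether treatment $j$ would cure patient $n$. The vector $T_n$ is
$\F_n$-measurable and independent of $\sigma(\F_{n-1},X_n)$, with $\E\,T_n^j=p^j\in(0,1)$. Put
$q^j=1-p^j$ and $\Lambda=\diag(p)$. A success of treatment $j$ adds one ball of type $j$. A
failure shares one ball among the other types, in proportion to weights $\pi\in(0,\infty)^d$:
\begin{equation}\label{rule}
D_{n+1}^{\cdot j}=T_{n+1}^je^j+(1-T_{n+1}^j)\rho^j(\pi),\qquad
\rho^j(\pi)=\frac{\pi-\pi^je^j}{\sum_{k\ne j}\pi^k}.
\end{equation}
The generating matrix $H(\pi)$ has columns $p^je^j+q^j\rho^j(\pi)$, so its entries are positive.

As noted in~\cite{LP}, such matrices are reversible. Indeed, if
$v^j=\pi^j\sum_{k\ne j}\pi^k/q^j$, then $H(\pi)^{ij}v^j=\pi^i\pi^j$ for $i\neq j$, so
$H(\pi)\diag(v)$ is symmetric. Hence $H(\pi)v=v$, and $H(\pi)$ is $\R$-diagonalizable, being
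similar to the symmetric matrix $\diag(v)^{-1/2}H(\pi)\diag(v)^{1/2}$.

\subsection{The Wei model}

Wei's rule~\cite{Wei} is \eqref{rule} with $\pi=\one$. Then $H_n=H(\one)$ for all $n$, and
Theorems~\ref{T1} and~\ref{T2} apply directly, with $v^{*j}$ proportional to $1/q^j$.

\subsection{The Bai--Hu--Shen model}

Here the weights are the observed success rates. Let $Y_0\in\R_+^d\setminus\{0\}$,
$N_0=S_0=\one$ and
\[
S_n^i=S_{n-1}^i+T_n^iX_n^i,\qquad \Pi_n^i=S_n^i/N_n^i,\qquad \wt S_n=S_n/n.
\]
The rule is \eqref{rule} with $\pi=\Pi_n$. It satisfies {\bf (A1)} and {\bf (A2)}, and
\[
H_{n+1}=\Phi(\wt S_n,\wt N_n),\qquad\text{where }\ \Phi(s,\nu)=H\big((s^i/\nu^i)_{1\le i\le d}\big).
\]
From now on $H=H(p)$, so that $v^{*j}$ is proportional to $p^j\sum_{k\ne j}p^k/q^j>0$. We shall
use the martingale
\[
L_n=S_n-\Lambda N_n,\qquad\text{with bounded increments }\ \Delta L_n^i=(T_n^i-p^i)X_n^i.
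\]

\begin{lem}\label{cons}
$\Pi_n\to p$ $a.s.$ In particular {\bf (A3)} holds.
\end{lem}

\noindent{\bf Proof.} Each patient has conditional probability at least $\min_jq^j>0$ of a
failure, so a first failure occurs at an $a.s.$ finite time $\tau$. The type drawn at that time
is already present, and every other type receives a positive amount. Hence
$Y_n^i\ge Y_\tau^i>0$ for all $i$ and $n\ge\tau$. As $w(Y_n)=w(Y_0)+n$, we get
$\sum_nZ_n^i=\infty$, and $N_n^i\to\infty$ by the conditional Borel--Cantelli Lemma.

The squared increments of the martingale $\sum_k\Delta L_k^i/N_{k-1}^i$ add up to at most
$\sum_{m\ge1}m^{-2}$, so it converges $a.s.$ Kronecker's Lemma gives
$\Pi_n^i-p^i=L_n^i/N_n^i\to0$.\hfill$\Box$

\medskip
\noindent{\bf Remark.} The Borel--Cantelli step is that of~\cite[Lemma~5.2]{ZHC}, where all types
are present initially. The last step follows~\cite{LP}.

\subsection{Rates of convergence for the Bai--Hu--Shen model}

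Let $\wt\theta_n=(\wt Y_n,\wt N_n,\wt S_n)$ and $\wt\theta^*=(v^*,v^*,\Lambda v^*)$. Let $B$ be
the Jacobian matrix of $s\mapsto\Phi(s,v^*)v^*$ at $s=\Lambda v^*$, and let
$C^j=p^je^je^{j\top}+q^j\rho^j(p)\rho^j(p)^\top$. Set
\[
\wt K=\begin{pmatrix}HP&-B\Lambda&B\\P&0&0\\\Lambda P&0&0\end{pmatrix},\qquad
\wt\Gamma=\begin{pmatrix}\sum_jv^{*j}C^j&HV&V\Lambda\\VH^\top&V&V\Lambda\\
V\Lambda&V\Lambda&V\Lambda\end{pmatrix}-\wt\theta^*\wt\theta^{*\top},
\]
and $\wt G(u)=e^{u(\wt K-I/2)}\,\wt\Gamma\,e^{u(\wt K-I/2)^\top}$. The matrix $I-\wt K$ is the
Jacobian $D\wt h(\wt\theta^*)$ of~\cite{LP}.

\begin{theo}\label{T3}
For every $Y_0\in\R_+^d\setminus\{0\}$, $\wt\theta_n\to\wt\theta^*$ $a.s.$ Moreover:

\smallskip
\noindent$(a)$ If $\lambda_{\max}<\frac12$, then
$\sqrt n\,(\wt\theta_n-\wt\theta^*)\law\mathcal N(0,\wt\Sigma)$ with
$\wt\Sigma=\int_0^\infty\wt G(u)\,du$.

\smallskip
\noindent$(b)$ If $\lambda_{\max}=\frac12$, then
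$\sqrt{n/\log n}\,(\wt\theta_n-\wt\theta^*)\law\mathcal N(0,\wt\Sigma)$ with
$\wt\Sigma=\lim_{T\to\infty}\frac1T\int_0^T\wt G(u)\,du$.

\smallskip
\noindent$(c)$ If $\lambda_{\max}>\frac12$, then
$n^{1-\lambda_{\max}}(\wt\theta_n-\wt\theta^*)$ has $a.s.$ a finite limit.
\end{theo}

\noindent{\bf Proof.} {\sc Step~1} ({\em Strong consistency}). Lemma~\ref{cons} and
Theorem~\ref{T1} give $\wt Y_n,\wt N_n\to v^*$. Then $\wt S_n=\diag(\Pi_n)\wt N_n\to\Lambda v^*$.

\medskip
\noindent{\sc Step~2} ({\em Linearization}). For $\wt\Theta_n=(Y_n,N_n,S_n)$ we have
\[
\E[\Delta\wt\Theta_{n+1}\,|\,\F_n]=\big(HZ_n+g(\wt\theta_n),\,Z_n,\,\Lambda Z_n\big),\qquad
g(y,\nu,s)=\big(\Phi(s,\nu)-H\big)\frac y{w(y)}.
\]
The function $g$ is smooth near $\wt\theta^*$, it vanishes when $s=\Lambda\nu$, and
$\partial_sg(\wt\theta^*)=B$. Integrating $\partial_sg$ along the segment from $\Lambda\nu$ to
$s$ gives, for $\theta=(y,\nu,s)$ near $\wt\theta^*$,
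\[
g(\theta)=\big(B+O(\|\theta-\wt\theta^*\|)\big)(s-\Lambda\nu).
\]
At $\theta=\wt\theta_n$ the last factor is $L_n/n$, which is $O(\ell_n)$ by~\eqref{slln}. It
also equals $(\wt S_n-\Lambda v^*)-\Lambda(\wt N_n-v^*)$. Together with~\eqref{Z}, this yields
\[
\E[\Delta\wt\Theta_{n+1}\,|\,\F_n]=\wt\theta^*+\wt K(\wt\theta_n-\wt\theta^*)
+O\big(\ell_n\|\wt\theta_n-\wt\theta^*\|\big).
\]
In the coordinates $(\nu,\,y,\,s-\Lambda\nu)$, the matrix $\wt K$ becomes
\begin{equation}\label{tri}
\begin{pmatrix}0&P&0\\0&HP&B\\0&0&0\end{pmatrix},
\end{equation}
to which Lemma~\ref{spec} applies. The increments of $\wt\Theta_n$ are bounded. So Condition
{\bf (L)} holds with $\varepsilon_n=0$ and $\lambda=\max(\lambda_{\max},0)$, and the nonzero
eigenvalues of $\wt K$ are real and semisimple.

\medskip
\noindent{\sc Step~3} ({\em Covariance}). On $\{X_n=e^j\}$ we have
$\Delta\wt\Theta_n=(D_n^{\cdot j},e^j,T_n^je^j)$. Compute as in~\eqref{second}, using
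$(T_n^j)^2=T_n^j$, $T_n^jD_n^{\cdot j}=T_n^je^j$ and $\Pi_n\to p$. This shows that the
conditional covariance of $\Delta\wt\Theta_n$ tends $a.s.$ to $\wt\Gamma$.
Theorem~\ref{TA2} now gives $(a)$, $(b)$ and $(c)$.\hfill$\Box$

\medskip
\noindent{\bf Remark.} The statement in~\cite{LP} adds that the $C^j$ are positive definite and
that $D\wt h(\wt\theta^*)$ is diagonalizable. We have omitted these two side assertions because
they fail for $d\ge3$. Indeed, $C^j$ has rank $2$. The matrix~\eqref{tri} has rank
$d-1+\operatorname{rank}B$ and at most $d-1$ nonzero eigenvalues, so it can be diagonalizable
only if $B=0$. But for $d\ge3$ and $i\ne j$, the $i$th entry of $\rho^j(\pi)$ has a positive
derivative in $\pi^i$, whence $B^{ii}>0$. The spectrum of $D\wt h(\wt\theta^*)$ is
$\{1\}\cup\{1-z:z\in\Sp(H)\setminus\{1\}\}$, by Lemma~\ref{spec}.

\appendix
\bigskip
\begin{center}{\Large\bf Appendix}\end{center}

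\section{Limit theorems for almost linear recursions}

Besides the theorems of L\'evy and Slutsky on convergence in law, the paper uses the following
textbook facts (see~\cite[Chapter~2]{HH} for the first three).
\begin{itemize}
\item If $(\xi_k)$ is adapted, $\E[\xi_k\,|\,\F_{k-1}]=0$ and
$\sum_k\E[\|\xi_k\|^2\,|\,\F_{k-1}]<\infty$ $a.s.$, then $\sum_k\xi_k$ converges $a.s.$
\item (Kronecker) If $0<b_n\uparrow\infty$ and $\sum_ku_k/b_k$ converges, then
$\sum_{k\le n}u_k=o(b_n)$.
\item (Conditional Borel--Cantelli) If $A_k\in\F_k$ and $\sum_k\P(A_k\,|\,\F_{k-1})=\infty$
$a.s.$, then $a.s.$ infinitely many $A_k$ occur.
\item If all eigenvalues of $K$ have real part less than $\alpha$, then $\|t^K\|\le Ct^\alpha$
for $t\ge1$.
\end{itemize}
By the first two, martingale increments $\Delta M_k$ whose conditional second moments are $a.s.$
bounded satisfy
\begin{equation}\label{slln}
\frac1n\sum_{k\le n}\Delta M_k=o(\ell_n),\qquad\text{and}\qquad
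\sum_kk^{-\beta}\Delta M_k\ \text{ converges $a.s.$ for }\beta>\tfrac12.
\end{equation}

Let $(\Theta_n)_{n\geq 0}$ be an adapted sequence in $\R^m$. Put $\theta_n=\Theta_n/n$,
$\Delta M_n=\Delta\Theta_n-\E[\Delta\Theta_n\,|\,\F_{n-1}]$ and
$\Gamma_n=\E[\Delta M_n\Delta M_n^\top\,|\,\F_{n-1}]$. We assume:

\medskip
\noindent{\bf (L)} The sequences $(\theta_n)$ and $(\Gamma_n)$ are $a.s.$ bounded, and
\[
\E[\Delta\Theta_{n+1}\,|\,\F_n]=\theta^*+K(\theta_n-\theta^*)
+O\big(\varepsilon_{n+1}+\ell_n\|\theta_n-\theta^*\|\big).
\]
Here the $\varepsilon_n\ge0$ are random variables, $\theta^*$ and $K$ are deterministic, and
$\lambda:=\max\Re e\,\Sp(K)<1$.

\medskip
Let $x_n=n(\theta_n-\theta^*)$. Define $r_n$ by $x_1=\Delta M_1+r_1$ and
\[
x_{n+1}=\Big(\frac{n+1}n\Big)^Kx_n+\Delta M_{n+1}+r_{n+1}.
\]
We have $x_{n+1}-x_n=\Delta\Theta_{n+1}-\theta^*$ and $(1+1/n)^K=I+K/n+O(n^{-2})$. Iterating the
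recursion and using {\bf (L)}, we obtain
\begin{equation}\label{key}
x_n=\sum_{k=1}^n\Big(\frac nk\Big)^K(\Delta M_k+r_k),\qquad
r_{n+1}=O\big(\varepsilon_{n+1}+\ell_n\|\theta_n-\theta^*\|\big).
\end{equation}

\begin{lem}\label{abel}
Suppose that all eigenvalues of a matrix $K$ have real part less than $\beta$. If
$U_n:=\sum_{k\le n}u_k=o(n^\beta)$, then $\sum_{k\le n}(n/k)^Ku_k=o(n^\beta)$.
\end{lem}

\noindent{\bf Proof.} Since $(n/k)^K=I+\int_k^nK(n/t)^K\,\frac{dt}t$, the sum equals
$U_n+\int_1^nK(n/t)^KU_{\lfloor t\rfloor}\,\frac{dt}t$. For some $\alpha<\beta$, the last
integral has norm at most $Cn^\alpha\int_1^no(t^{\beta-\alpha-1})\,dt=o(n^\beta)$.\hfill$\Box$

\begin{theo}[$A.s.$ convergence]\label{TA1}
Under {\bf (L)}, if $\varepsilon_n\to0$ $a.s.$, then $\theta_n\to\theta^*$ $a.s.$
\end{theo}

\noindent{\bf Proof.} Since $\theta_n$ is bounded, $r_n\to0$. With~\eqref{slln} this gives
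$\sum_{k\le n}(\Delta M_k+r_k)=o(n)$. Apply Lemma~\ref{abel} to~\eqref{key} with
$\beta=1$.\hfill$\Box$

\begin{theo}[Rates]\label{TA2}
Assume {\bf (L)} and $nv_n\,\E\,\varepsilon_n^2\to0$, with $v_n$ as in~\eqref{vn}. Assume that,
for some $\delta>0$ and some deterministic $\Gamma$,
\[
\sup_n\E\big[\|\Delta M_n\|^{2+\delta}\,|\,\F_{n-1}\big]\le C\quad\text{and}\quad
\Gamma_n\to\Gamma\quad a.s.
\]
If $\lambda\ge\frac12$, assume also that the nonzero eigenvalues of $K$ are real and semisimple.
Then conclusions $(a)$, $(b)$, $(c)$ of Theorem~\ref{T2} hold for these $K$ and $\Gamma$, with
$\lambda$ in place of $\lambda_{\max}$.
\end{theo}

\noindent{\bf Proof.} When $\lambda\ge\frac12$, let $Q$ be the spectral projector of $K$ for the
eigenvalue $\lambda$. Then $t^KQ=Qt^K=t^\lambda Q$, and the eigenvalues of $K$ on $\ker Q$ are
less than $\lambda$. In particular $t^{-\lambda}t^K\to Q$ as $t\to\infty$.

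\medskip
\noindent{\sc Step~1} ({\em The remainder}). In all three cases
$\E\,\varepsilon_n\le Cn^{-\kappa}$ for some $\kappa>0$ and all large $n$. Changing finitely many
$\varepsilon_n$ does not affect {\bf (L)}, so we may assume this for all $n$. Choose $\beta<1$
larger than $\frac12$, $\lambda$ and $1-\kappa$. Then $\sum_kk^{-\beta}(\varepsilon_k+\ell_k)$
has finite mean, so $\sum_kk^{-\beta}(\Delta M_k+r_k)$ converges $a.s.$ Kronecker's Lemma and
Lemma~\ref{abel} give $\theta_n-\theta^*=o(n^{\beta-1})$. Inserting this in~\eqref{key}, we get
for some $\gamma>\frac12$
\begin{equation}\label{rem}
\zeta:=\sup_n\frac{\|r_n\|}{\bar\varepsilon_n}<\infty\quad a.s.,\qquad\text{where }\
\bar\varepsilon_n=\varepsilon_n+n^{-\gamma}.
\end{equation}

\noindent{\sc Step~2} ({\em Case $(c)$}). Here $\E\,\varepsilon_k=o(k^{\lambda-1-\eta/2})$ and
$\lambda+\gamma>1$, so $\sum_kk^{-\lambda}\E\,\bar\varepsilon_k<\infty$. By~\eqref{slln}
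and~\eqref{rem}, the series $W=\sum_kk^{-\lambda}(\Delta M_k+r_k)$ converges $a.s.$
Then~\eqref{key} gives $n^{-\lambda}Qx_n\to QW$. Kronecker's Lemma and Lemma~\ref{abel}, applied
on $\ker Q$ with $\beta=\lambda$, give $(I-Q)x_n=o(n^\lambda)$. Hence $n^{-\lambda}x_n\to QW$
$a.s.$

\medskip
\noindent{\sc Step~3} ({\em Cases $(a)$ and $(b)$: the weights}). Let $\sigma_n=\sqrt{nv_n}$. We
must find the limit law of $x_n/\sigma_n$. In case $(a)$ fix
$\alpha\in(\max(\lambda,0),\frac12)$, and in case $(b)$ let $\alpha=\frac12$. In both cases
\[
\sigma_n^{-1}\|(n/k)^K\|\le Cc_{nk},\qquad\text{where }\
c_{nk}=\sigma_n^{-1}(n/k)^\alpha,\quad1\le k\le n.
\]
These weights satisfy
\begin{equation}\label{weights}
\max_kc_{nk}\to0,\qquad\sum_kc_{nk}^2\le C,\qquad\sum_kc_{nk}\,\E\,\bar\varepsilon_k\to0.
\end{equation}
The first two properties are immediate. For the third, note that
$\E\,\bar\varepsilon_k=o(1/\sigma_k)$. So the sum is
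$n^{\alpha-1/2}\sum_{k\le n}o(k^{-\alpha-1/2})$ in case $(a)$ and
$(\log n)^{-1/2}\sum_{k\le n}o\big(k^{-1}(\log k)^{-1/2}\big)$ in case $(b)$, and both tend
to~$0$.

By~\eqref{rem} and~\eqref{weights}, the contribution of the $r_k$ to $x_n/\sigma_n$ is at most
$C\zeta\sum_kc_{nk}\bar\varepsilon_k$, which tends to $0$ in probability. The first two
properties in~\eqref{weights} also imply that
\begin{equation}\label{toep}
\sum_kc_{nk}^2\,b_k\to0\quad\text{for every real sequence }b_k\to0.
\end{equation}

\noindent{\sc Step~4} ({\em Cases $(a)$ and $(b)$: the Gaussian limit}). We may assume
$\delta\le1$. Fix $z\in\R^m$. For a given $n$ and $k\le n$, put
\[
a_k^\top=\sigma_n^{-1}z^\top(n/k)^K,\qquad\xi_k=a_k^\top\Delta M_k,\qquad
s_k=a_k^\top\Gamma a_k\ge0,\qquad\varphi_k=\E\,e^{i(\xi_1+\dots+\xi_k)},
\]
with $\varphi_0=1$. Then $\|a_k\|\le Cc_{nk}$. The inequalities
$|e^{ix}-1-ix+x^2/2|\le|x|^{2+\delta}$ and $|e^{-s/2}-1+s/2|\le s^{1+\delta/2}$ give
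\[
\big|\varphi_k-e^{-s_k/2}\varphi_{k-1}\big|
\le\E\Big|\E[e^{i\xi_k}\,|\,\F_{k-1}]-e^{-s_k/2}\Big|
\le Cc_{nk}^2\big(\E\|\Gamma_k-\Gamma\|+c_{nk}^\delta\big).
\]
Since $e^{-s_k/2}\le1$, the quantity $|\varphi_n-e^{-(s_1+\dots+s_n)/2}|$ is at most the sum of
these bounds over $k$. That sum tends to $0$ by~\eqref{weights} and~\eqref{toep}, because
$\E\|\Gamma_k-\Gamma\|\to0$ by bounded convergence.

It remains to find the limit of $\sum_ks_k$. For $k\ge2$ and $t\in[k-1,k]$ we have
$(n/t)^K=(n/k)^K(I+O(1/k))$. Replacing the sum by an integral therefore costs at most
$C\sum_kc_{nk}^2/k$, which tends to $0$ by~\eqref{toep}. With $t=ne^{-u}$, we obtain
\[
\sum_{k=1}^ns_k=\frac1{\sigma_n^2}\int_1^nz^\top\Big(\frac nt\Big)^K\Gamma
\Big(\frac nt\Big)^{K^\top}z\,dt+o(1)=\frac1{v_n}\int_0^{\log n}z^\top G(u)z\,du+o(1).
\]
In case $(a)$, $G(u)$ decays exponentially. In case $(b)$, $G(u)\to Q\Gamma Q^\top$, so $\Sigma$
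exists and equals $Q\Gamma Q^\top$. In both cases $\varphi_n\to e^{-z^\top\Sigma z/2}$. Together
with Step~3, this proves that $x_n/\sigma_n\law\mathcal N(0,\Sigma)$.\hfill$\Box$

\small
\begin{thebibliography}{99}

\bibitem{AK} K.~B. Athreya and S. Karlin. Embedding of urn schemes into continuous time Markov
branching processes and related limit theorems. {\em Ann. Math. Statist.} 39:1801--1817, 1968.

\bibitem{BH1} Z.-D. Bai and F. Hu. Asymptotic theorems for urn models with nonhomogeneous
generating matrices. {\em Stochastic Process. Appl.} 80:87--101, 1999.

\bibitem{BH2} Z.-D. Bai and F. Hu. Asymptotics in randomized urn models. {\em Ann. Appl. Probab.}
15:914--940, 2005.

\bibitem{BHS} Z.-D. Bai, F. Hu and L. Shen. An adaptive design for multi-arm clinical trials.
{\em J. Multivariate Anal.} 81:1--18, 2002.

\bibitem{BD} G.~K. Basak and A. Dasgupta. Central limit theorems for a class of irreducible
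multicolor urn models. arXiv:math/0507084, 2005.

\bibitem{Duf} M. Duflo. {\em Algorithmes stochastiques}. Springer, 1996.

\bibitem{Fab} V. Fabian. On asymptotic normality in stochastic approximation. {\em Ann. Math.
Statist.} 39:1327--1332, 1968.

\bibitem{GM} U. Gangopadhyay and K. Maulik. Almost sure convergence of randomized urn models with
application to elephant random walk. arXiv:1909.10862, 2019.

\bibitem{HH} P. Hall and C.~C. Heyde. {\em Martingale Limit Theory and Its Application}. Academic
Press, 1980.

\bibitem{Jan} S. Janson. Functional limit theorems for multitype branching processes and
generalized P\'olya urns. {\em Stochastic Process. Appl.} 110:177--245, 2004.

\bibitem{Ker} G. Kersting. Almost sure approximation of the Robbins--Monro process by sums of
independent random variables. {\em Ann. Probab.} 5:954--965, 1977.

\bibitem{LP} S. Laruelle and G. Pag\`es. Randomized urn models revisited using stochastic
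approximation. {\em Ann. Appl. Probab.} 23:1409--1436, 2013; addendum and corrigendum,
27:1296--1298, 2017. We refer to the extended version of September 2016, arXiv:1101.2786.

\bibitem{Rup} D. Ruppert. Almost sure approximations to the Robbins--Monro and Kiefer--Wolfowitz
processes with dependent noise. {\em Ann. Probab.} 10:178--187, 1982.

\bibitem{Sac} J. Sacks. Asymptotic distribution of stochastic approximation procedures. {\em Ann.
Math. Statist.} 29:373--405, 1958.

\bibitem{Wei} L.~J. Wei. The generalized P\'olya's urn design for sequential medical trials.
{\em Ann. Statist.} 7:291--296, 1979.

\bibitem{Z06} L.-X. Zhang. Adaptive allocation theory in clinical trials. arXiv:math/0612811,
2006.

\bibitem{Z16} L.-X. Zhang. Central limit theorems of a recursive stochastic algorithm with
applications to adaptive designs. {\em Ann. Appl. Probab.} 26:3630--3658, 2016.

\bibitem{Z22} L.-X. Zhang. Convergence of randomized urn models with irreducible and reducible
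replacement policy. arXiv:2204.04810, 2022.

\bibitem{ZHC} L.-X. Zhang, F. Hu and S.~H. Cheung. Asymptotic theorems of sequential
estimation-adjusted urn models. {\em Ann. Appl. Probab.} 16:340--369, 2006.

\end{thebibliography}

\end{document}
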